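\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\tp}{\operatorname{tp}}
\newcommand{\Th}{\operatorname{Th}}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\AAA}{\mathcal{A}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\SSS}{\mathcal{S}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}
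\newtheorem{fact}[definition]{Fact}

\theoremstyle{plain}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}

\title{Definably amenable groups in distal structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent
{\small \emph{Mathematics Subject Classification 2020.} 03C45 (Primary); 03C64, 22C05 (Secondary).}

\begin{abstract}
We answer a question of Pillay and Yao~\cite{PY} on the structure of definably amenable groups in distal theories. Such a group need not be an extension of an fsg group by a dfg group: there is an abelian counterexample in a weakly o-minimal field. However, a group in an NIP theory is definably amenable exactly when it has a pro-definable decomposition of this kind in the Shelah expansion of a saturated model. Neither of these two modifications can be omitted.
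\end{abstract}

\section{Introduction}\label{sec:intro}

Two classes of groups stand at opposite ends of the theory of definable amenability. Groups with \emph{finitely satisfiable generics} (fsg) were isolated by Hrushovski, Peterzil and Pillay~\cite{HPP}, and behave like compact groups. Groups with \emph{definable $f$-generics} (dfg) behave like split solvable groups. Conversano and Pillay~\cite{CP} showed that, in o-minimal expansions of real closed fields, every definably amenable group is assembled from these two kinds: it has a definable normal dfg subgroup with fsg quotient (here a \emph{decomposition}). Pillay and Yao~\cite[Question 1.19]{PY} asked whether there is a structure theorem along these lines for definably amenable groups in arbitrary distal theories, and specifically whether all of them have a decomposition. The evidence has been positive. Over $p$-adically closed fields, decompositions were obtained for abelian groups by Johnson and Yao~\cite{JY}, for all definably amenable groups by Pillay, Yao and Zhang~\cite{PYZ}, and uniformly in families by Zhang~\cite{Zhang}. The general question is raised again in~\cite{JY} and~\cite{PYZ}.

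We answer both parts of the question. The specific part has a negative answer, and naming a single cut in a real closed field is enough to see it. Terminology is explained in Section~\ref{sec:prelim}.

\begin{thmx}\label{thm:A}
Let $\RR$ be the ordered field $\R_{\alg}$ of real algebraic numbers, expanded by a predicate for $\{t : t<\pi\}$. Its theory is weakly o-minimal and distal. Let $G$ be the definable abelian group
\[
\{(x,y)\in \R_{\alg}^2 : 0\leq y-\pi x<1\},
\]
with addition modulo $(0,1)$. The following hold in $\RR$, and in every expansion of $\RR$.
\begin{enumerate}[(1)]
\item Every type-definable subgroup of $G$ with dfg is finite.
\item No quotient of $G$ by a finite subgroup has fsg.
\end{enumerate}
In particular $G$ is definably amenable and has no decomposition.
\end{thmx}

There is nevertheless a structure theorem, and it needs only NIP. One has to allow externally definable subgroups, and a directed system of them in place of a single one. We call the resulting notion a \emph{pro-decomposition} (Definition~\ref{dfn:decomposition}).

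\begin{thmx}\label{thm:B}
Let $T$ be an NIP theory, $M$ a $|T|^+$-saturated model, and $G$ a group definable in $M$. Then these conditions are equivalent.
\begin{enumerate}[(1)]
\item \label{itm:B1} $G$ is definably amenable.
\item \label{itm:B2} $G$ has a pro-decomposition in the Shelah expansion $M^{\Sh}$. That is, there is a small downward directed family $\HH$ of definable normal subgroups such that $G/H$ has fsg for every $H\in\HH$, and $\bigcap\HH$ has dfg.
\end{enumerate}
If $G/G^{00}$ is a Lie group, then they are also equivalent to:
\begin{enumerate}[(1)]
\setcounter{enumi}{2}
\item \label{itm:B3} $G$ has a decomposition in $M^{\Sh}$.
\end{enumerate}
\end{thmx}

Shelah expansions of distal structures are distal~\cite{BK}, so Theorem~\ref{thm:B} stays within the setting of the question. The expansion cannot be avoided, because the group in Theorem~\ref{thm:A} has no pro-decomposition in $\RR$ (Proposition~\ref{prop:circular}). Our last result shows that the family $\HH$ cannot in general be replaced by one subgroup. It also excludes longer subnormal series with fsg and dfg factors, in whatever order.

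\begin{thmx}\label{thm:C}
Let $\ZZ$ be the ordered group $\Z[1/2]$, with the constant $1$ and the $p$-adic valuations for all odd primes $p$. Then $\Th(\ZZ)$ is distal. If $N$ is a model of this theory, or the Shelah expansion of one, then in $N$ no nontrivial definable subgroup of the underlying group has fsg or dfg.
\end{thmx}

One step in the proof of Theorem~\ref{thm:A} comes from And\'ujar Guerrero's work on definable compactness~\cite{AG}. He shows that o-minimal definable types and definable downward directed families of sets can be exchanged for one another~\cite[Propositions 4.1 and 4.3]{AG}. He deduces that, for an arbitrary definable topology, definable compactness amounts to the existence of limits of definable types in the sense of~\cite{HL}, and that this is a first-order condition. We use one direction of the exchange outside o-minimality. Passing from a type to a directed family shows that definable types are Cauchy for suitable totally bounded group topologies, so that nontrivial translations never fix them. The group in Theorem~\ref{thm:A} carries such a topology, although it is unbounded in the plane. A standard NIP argument turns an $f$-generic type into a definable type of the Shelah expansion, and this gives the dfg part of Theorem~\ref{thm:B}.

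The closest earlier results to Theorem~\ref{thm:B} concern $G^{00}$. When $G/G^{00}$ is a Lie group, the external definability of $G^{00}$ is known for fsg groups~\cite[Lemma 8.2]{HPP} and for definably amenable groups~\cite{Che}. Chernikov~\cite{Che} also notes that $G^{00}$ is definably amenable in the Shelah expansion; see~\cite{CPS} for the preservation of definable amenability, fsg and dfg under that expansion. Walsberg~\cite{Wal} studied the topology of externally definable bounded quotients. What Theorem~\ref{thm:B} adds is that the kernel has dfg and the quotients have fsg, even if $G$ has neither property.

Section~\ref{sec:prelim} fixes terminology. Section~\ref{sec:NIP} states the results we need from the literature and derives a uniform law of large numbers on $G/G^{00}$. Section~\ref{sec:types} contains the two propositions on types and directed families. The three theorems are proved in Section~\ref{sec:groups}.

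\section{Preliminaries}\label{sec:prelim}

\subsection{Conventions}

Theories are complete, and each comes with a monster model. \emph{Small} and \emph{bounded} mean smaller than its degree of saturation, and \emph{global} means over the monster model. Definable sets may use parameters and imaginary sorts. A \emph{type-definable} set is an intersection of a small family of definable sets. When we say that a group has some property \emph{in} a structure $N$, the property is evaluated in a monster model of $\Th(N)$. Thus the subgroups in Theorems~\ref{thm:A} and~\ref{thm:C} may be defined with parameters from outside the given structure. We write $X(N)$ for the points of $X$ in $N$.

We regard a complete type over a model as an ultrafilter of definable sets. A type $p$ over $N$ is \emph{definable} if $\{b : \varphi(x,b)\in p\}$ is definable in $N$ for each formula $\varphi(x,y)$. The same definitions then yield a global type, the \emph{heir} of $p$. A \emph{measure} on a definable set is a finitely additive probability measure on its definable subsets. For a tuple $\bar a=(a_1,\ldots,a_n)$ and a set $S$ we put $\Av(\bar a;S)=|\{i : a_i\in S\}|/n$. Our general reference for NIP theories is~\cite{guide}.

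\subsection{Directed families}

A family $\FF$ of subsets of a set $X$ is \emph{(downward) directed} if it is nonempty, its members are nonempty, and the intersection of any two members contains a member. It \emph{decides} $Y\subseteq X$ if one of its members is contained in $Y$ or is disjoint from $Y$. The next lemma is a form of~\cite[Lemma 2.1]{AG}.

\begin{lemma}\label{lem:directed}
Let $\FF$ be a directed family of subsets of $X=Y_1\cup\cdots\cup Y_n$. If $\FF$ decides every $Y_i$, then some member of $\FF$ is contained in some $Y_i$.
\end{lemma}
\begin{proof}
Otherwise each $Y_i$ is disjoint from some $F_i\in\FF$, and a member of $\FF$ contained in $F_1\cap\cdots\cap F_n$ is empty.
\end{proof}

If a directed family decides every set in a Boolean algebra of subsets of $X$, then the sets in the algebra which contain a member of the family form an ultrafilter. We say that the family \emph{generates} it.

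\subsection{Group preliminaries}\label{sec:prelim-groups}

Groups act on their types by left translation. A definable group is \emph{definably amenable} if it has a left-invariant global measure. Abelian groups are amenable, and so definably amenable.

\begin{definition}\label{dfn:decomposition}
Let $G$ be a definable group.
\begin{enumerate}[(1)]
\item $G$ has \emph{fsg} if there are a global type $p$ on $G$ and a small model in which every translate of $p$ is finitely satisfiable.
\item A type-definable subgroup $H$ has \emph{dfg} if there is a definable global type concentrating on $H$ whose orbit under $H$ is bounded.
\item A \emph{decomposition} of $G$ is a definable normal subgroup $H$ with dfg such that $G/H$ has fsg.
\item A \emph{pro-decomposition} of $G$ is a small directed family $\HH$ of definable normal subgroups such that $\bigcap\HH$ has dfg and $G/H$ has fsg for every $H\in\HH$.
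\end{enumerate}
\end{definition}

For definable groups in NIP theories, (2) is the usual requirement that there be a definable $f$-generic type; see~\cite{CS18}. If $H$ is a decomposition, then $\{H\}$ is a pro-decomposition.

Let $q$ be a definable global type on $G$, and $\Delta$ a finite set of formulas $\varphi(x,y)$ with $x$ ranging over $G$. We write $\AAA_\Delta$ for the Boolean algebra generated by the left translates of the instances of these formulas. Then $G$ acts on the ultrafilters of $\AAA_\Delta$, and we let $\Stab_\Delta(q)$ be the stabilizer of $q\cap\AAA_\Delta$. An element $g$ lies in it exactly when
\[
\varphi(hx,b)\in q \iff \varphi(hgx,b)\in q \qquad \text{for all } \varphi\in\Delta,\ h\in G \text{ and } b.
\]
Hence $\Stab_\Delta(q)$ is a definable subgroup, over any model over which $G$ and $q$ are defined. The stabilizer of $q$ is the intersection of these subgroups.

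\begin{lemma}\label{lem:ordered}
A definable group $G$ with a nonzero definable homomorphism $f$ into a definable ordered abelian group does not have fsg.
\end{lemma}
\begin{proof}
Suppose that $p$ and $M_0$ witness fsg. We may assume that $G$ is defined over $M_0$. By saturation there is $g\in G$ with $f(g)>2|f(a)|$ for all $a\in G(M_0)$. The set $X=\{x : 2|f(x)|<f(g)\}$ contains $G(M_0)$, so $X\in p$ and $gX\in gp$. Every $x\in gX$ satisfies $2f(x)>f(g)$. Thus $gX$ has no point in $M_0$, a contradiction.
\end{proof}

\section{Distality, forking and VC theory}\label{sec:NIP}

\subsection{Distality and externally definable sets}

We use the following characterization of distality~\cite[Lemma 2.7]{distal}. An NIP theory is \emph{distal} if, whenever $I+(a)+J$ is an indiscernible sequence with $I$ and $J$ infinite and without endpoints, and $I+J$ is indiscernible over a set $B$, the sequence $I+(a)+J$ is indiscernible over $B$.

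\begin{fact}\label{fact:distal}
\leavevmode
\begin{enumerate}[(i)]
\item An expansion of an o-minimal structure by convex unary predicates has a weakly o-minimal theory~\cite{BP}.
\item Weakly o-minimal theories and the theory of the valued field $\Q_p$ are dp-minimal~\cite{DGL}.
\item A dp-minimal theory in which every infinite totally indiscernible sequence is constant is distal. In particular, linearly ordered dp-minimal theories are distal~\cite[Corollary 2.30]{distal}.
\end{enumerate}
\end{fact}

A subset of $M^n$ is \emph{externally definable} if it equals $\varphi(M,b)$ for some formula $\varphi$ and some $b$ in an elementary extension of $M$. The \emph{Shelah expansion} $M^{\Sh}$ has a predicate for each such set.

\begin{fact}[\cite{Shelah}]\label{fact:Shelah}
If $M$ is NIP, then $M^{\Sh}$ is NIP and its definable sets are exactly the externally definable sets of $M$.
\end{fact}

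A well-known consequence is that every type $p$ over $M^{\Sh}$ is definable. Indeed, for a relation $\varphi(x,y,b)$ with $b$ external, the set $\{c : \varphi(M,c,b)\in p\}$ agrees on each finite set with some $\varphi(a,M,b)$. By compactness it is externally definable.

\subsection{Forking and \texorpdfstring{$G^{00}$}{G00}}

\begin{fact}\label{fact:forking}
Let $M_0$ be a small model of an NIP theory.
\begin{enumerate}[(i)]
\item A partial type that does not divide over $M_0$ extends to an $M_0$-invariant global type (\cite[Theorem 1.1]{CK} and~\cite[Proposition 2.1]{HP}).
\item If $q(y)$ is an $M_0$-invariant global type and $\varphi(x,y)$ is a formula, then $\{\tp(a/M_0) : \varphi(a,y)\in q\}$ is a Borel subset of $S_x(M_0)$~\cite[Proposition 2.6]{HP}.
\end{enumerate}
\end{fact}

\begin{fact}[\cite{HPP,HP}; see also {\cite[Chapter 8]{guide}}]\label{fact:groups}
Let $G$ be a group definable over a small model $M_0$ of an NIP theory.
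\begin{enumerate}[(i)]
\item $G$ has a smallest type-definable subgroup $G^{00}$ of bounded index. It is normal and type-definable over $M_0$. The quotient $G/G^{00}$ is a compact Hausdorff group in the logic topology, and the quotient map factors through a continuous surjection $S_G(M_0)\to G/G^{00}$.
\item If $G$ is definably amenable, then there is a global type on $G$ which is fixed by $G^{00}$ and whose translates are all $M_0$-invariant.
\item $G$ is definably amenable if it has fsg, or if there is a $G(M_0)$-invariant measure on its $M_0$-definable subsets.
\end{enumerate}
\end{fact}

\subsection{VC theory on \texorpdfstring{$G/G^{00}$}{G/G00}}\label{sec:Haar}

In this subsection $T$ is NIP, $M\models T$ is $|T|^+$-saturated, and $G$ is a group definable in $M$. We fix $M_0\preceq M$ of size at most $|T|$ over which $G$ is defined. Let $K=G/G^{00}$, and let $\rho$ denote the quotient map $G(M)^n\to K^n$, for any $n$. It is onto, since $M$ realizes all types over $M_0$. Let $\lambda$ denote the completed Haar probability measure on $K^n$. We call a subset of $G(M)^n$ \emph{periodic} if it is a union of fibers of $\rho$.

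\begin{lemma}\label{lem:measurable}
If $X\subseteq G(M)^n$ is periodic and definable in $M^{\Sh}$, then $\rho(X)$ is $\lambda$-measurable.
\end{lemma}
\begin{proof}
By Fact~\ref{fact:Shelah} we may write $X=\varphi(M,b)$. Since $X$ is periodic, whether $a\in X$ depends only on $\tp(a/M_0)$. Consider the partial type
\[
q_0(y)=\{\varphi(a,y) : a\in X\}\cup\{\neg\varphi(a,y) : a\in G(M)^n\setminus X\}.
\]
Suppose that a finite conjunction $\psi(\bar a,y)$ from $q_0$ divides over $M_0$. By saturation, a witnessing sequence $(\bar a_i)_{i<\omega}$ of realizations of $\tp(\bar a/M_0)$ can be found in $M$. But then $b$ satisfies every $\psi(\bar a_i,y)$, which is absurd. So $q_0$ does not divide over $M_0$. By Fact~\ref{fact:forking}, the set $\Sigma=\{\tp(a/M_0) : a\in X\}$ is Borel in $S_{G^n}(M_0)$.

Let $\tilde\rho:S_{G^n}(M_0)\to K^n$ be the continuous surjection induced by $\rho$, so that $\Sigma=\tilde\rho^{-1}(\rho(X))$. By the Hahn--Banach and Riesz theorems, $\lambda$ is the image under $\tilde\rho$ of a Radon probability measure. For that measure, $\Sigma$ and its complement have $\sigma$-compact subsets whose union has measure one. Their images are $\sigma$-compact subsets of $\rho(X)$ and of its complement, and their union has $\lambda$-measure one. Hence $\rho(X)$ is measurable.
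\end{proof}

The following corollary is proved by the symmetrization argument of Vapnik and Chervonenkis~\cite{VC}, which was first used to produce generically stable measures in~\cite{HPS}. We give the details to show that Lemma~\ref{lem:measurable} provides all the measurability required.

\begin{corollary}\label{cor:VC}
Let $\SSS$ be a family of periodic subsets of $G(M)$ which is a finite union of definable families in $M^{\Sh}$. For every $\varepsilon>0$ there is a finite tuple $\bar a$ in $G(M)$ such that
\[
|\Av(\bar a;S)-\lambda(\rho(S))|\leq\varepsilon \qquad\text{for all } S\in\SSS.
\]
\end{corollary}
\begin{proof}
Let $E_n$ be the set of $(\bar a,\bar b)\in G(M)^{2n}$ such that $|\Av(\bar a;S)-\Av(\bar b;S)|>\varepsilon/2$ for some $S\in\SSS$. It is periodic and definable in $M^{\Sh}$, so $\rho(E_n)$ is measurable.

As $M^{\Sh}$ is NIP, $\SSS$ has finite VC-dimension $d$. By the Sauer--Shelah lemma it has at most $(2n+1)^d$ traces on any $2n$ points. Fix $(\bar a,\bar b)$, and exchange $a_i$ with $b_i$ with probability $1/2$, independently for each $i$. By Hoeffding's inequality, applied to each trace, the resulting tuple lies in $E_n$ with probability at most $2(2n+1)^d e^{-n\varepsilon^2/8}$. The exchanges preserve $\lambda$, so the same number bounds $\lambda(\rho(E_n))$.

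Choose $n>2/\varepsilon^2$ for which this bound is less than $1/2$. By Fubini's theorem there is $\bar a$ such that the fiber of $\rho(E_n)$ over $\rho(\bar a)$ is measurable and has measure less than $1/2$. Now let $S\in\SSS$. By Chebyshev's inequality, the set of $\rho(\bar b)$ with $|\Av(\bar b;S)-\lambda(\rho(S))|>\varepsilon/2$ has measure at most $1/(n\varepsilon^2)<1/2$. Some $\rho(\bar b)$ avoids both sets, and the triangle inequality finishes the proof.
\end{proof}

\section{Definable types}\label{sec:types}

We prove two propositions, one for each direction of the passage between definable types and directed families.

The first concerns a group which is totally bounded in one particular structure. Total boundedness does not pass to elementary extensions. However, as in~\cite{AG}, a statement about all definable types can be replaced with a statement about definable directed families, and the latter is first order. No tameness assumption is needed.

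\begin{proposition}\label{prop:Cauchy}
Let $G$ be an abelian group definable in a structure $N$, with monster model $\UU$. Let $\{B_t : t\in D\}$ and $\CC$ be families of subsets of $G$, definable over $N$, with the following properties.
\begin{enumerate}[(i)]
\item \label{itm:C1} For each $t\in D(N)$, finitely many translates of $B_t(N)$ cover $G(N)$.
\item \label{itm:C2} $\bigcap_{t\in D}(B_t-B_t)=\{0\}$.
\item \label{itm:C3} In $\UU$, each of the following is a finite union of members of $\CC$: the intersection of two members of $\CC$, a translate of a set $B_t$, and the complement of such a translate.
\end{enumerate}
Then every definable global type $p$ on $G$ contains a translate of $B_t$ for every $t\in D(\UU)$. Moreover, the stabilizer of $p$ is trivial.
\end{proposition}
\begin{proof}
We may assume that $D$ is nonempty. Since $p$ is definable, the members of $\CC$ that lie in $p$ form a definable family. Write it as $\FF_c$, where $c$ is the tuple of parameters from $\UU$ in its definition. By~\eqref{itm:C3}, $\FF_c$ is directed and decides every translate of every $B_t$. Let $\sigma(z)$ be a formula over $N$ stating that $\FF_z$ has these two properties.

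Suppose that $c'$ is a tuple from $N$ satisfying $\sigma$, and let $t\in D(N)$. By~\eqref{itm:C1} and Lemma~\ref{lem:directed}, some member of $\FF_{c'}$ is contained in a translate of $B_t$. So $N$ satisfies the sentence
\[
\forall z\,\big(\sigma(z)\rightarrow \forall t\in D\ \exists g\in G\ \exists F\in\FF_z\ (F\subseteq g+B_t)\big).
\]
Then so does $\UU$, and taking $z=c$ proves the first assertion.

Suppose that $h+p=p$. Given $t$, choose $g$ with $g+B_t\in p$. Then $h+g+B_t\in p$ too, so these two sets meet and $h\in B_t-B_t$. Condition~\eqref{itm:C2} is first order, and it gives $h=0$.
\end{proof}

For the second proposition we return to the setting of Section~\ref{sec:Haar}. That the realizations of an invariant type eventually decide each externally definable set is a standard consequence of NIP, which underlies honest definitions~\cite{CS13}. We need to know that the resulting type retains the symmetries of the original one.

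\begin{proposition}\label{prop:limit}
Let $T$, $M$ and $G$ be as in Section~\ref{sec:Haar}, with $G$ definably amenable. There is a type $p^*$ on $G$ over $M^{\Sh}$ with the following properties.
\begin{enumerate}[(1)]
\item \label{itm:L1} $p^*$ is definable.
\item \label{itm:L2} Every set in $p^*$ meets $G^{00}(M)$.
\item \label{itm:L3} $gp^*=p^*$ for every $g\in G^{00}(M)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $p$ be a global type as in Fact~\ref{fact:groups}(ii). After a translation, we may assume that it concentrates on $G^{00}$. It is still fixed by $G^{00}$, because this subgroup is normal. For $M_0\subseteq A\subseteq M$ with $|A|\leq|T|$, let $P_A$ be the set of realizations of $p|_A$ in $M$. By saturation these sets form a directed family, and they are contained in $G^{00}(M)$.

We claim that this family decides every externally definable set $X=\varphi(M,b)$. Otherwise we can choose recursively
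\[
a_n\in P_{M_0\cup\{a_0,\ldots,a_{n-1}\}}
\]
so that $a_n\in X$ exactly when $n$ is even. Then $(a_n)_{n<\omega}$ is a Morley sequence of the $M_0$-invariant type $p$. It is therefore indiscernible, and $\varphi(x,b)$ alternates on it infinitely often. This contradicts NIP.

By Fact~\ref{fact:Shelah}, the sets $P_A$ generate a complete type $p^*$ over $M^{\Sh}$, which is definable. Property~\eqref{itm:L2} holds because $P_A\subseteq G^{00}(M)$. Finally, let $g\in G^{00}(M)$. If $g\in A$, then $gP_A$ is the set of realizations of $(gp)|_A=p|_A$, so $gP_A=P_A$. The sets $P_A$ with $g\in A$ also generate $p^*$, and~\eqref{itm:L3} follows.
\end{proof}

\section{Decompositions}\label{sec:groups}

\subsection{Groups without a decomposition}

The two obstructions, Lemma~\ref{lem:ordered} and Proposition~\ref{prop:Cauchy}, can occur in the same group.

\begin{proposition}\label{prop:circular}
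Let $G$ be an abelian group definable in a structure $N$. Suppose that:
\begin{enumerate}[(a)]
\item \label{itm:a} there is an injective homomorphism $\chi:G(N)\to\R/\Z$ such that the linear order $\prec$ on $G(N)$, obtained by comparing the representatives in $[0,1)$ of the values of $\chi$, is definable in $N$;
\item \label{itm:b} there is a nonzero homomorphism $f$ from $G$ into an ordered abelian group, both definable in $N$.
\end{enumerate}
Then, in $N$, every type-definable subgroup of $G$ with dfg is finite, and no quotient of $G$ by a finite subgroup has fsg. Consequently $G$ has no pro-decomposition.
\end{proposition}
\begin{proof}
By~\eqref{itm:b} the group $G(N)$ is infinite, so its image under $\chi$ is dense. For $t\in G\setminus\{0\}$ let $B_t=\{u : u\prec t\}$. Let $\CC$ be the family of $\prec$-intervals $[u,u')$ with $u\in G$ and $u'\in G\cup\{+\infty\}$.

We check the hypotheses of Proposition~\ref{prop:Cauchy}. In $N$, the set $B_t$ is the preimage under $\chi$ of an arc of positive length, and these lengths are arbitrarily small. So~\eqref{itm:C1} follows from density and~\eqref{itm:C2} from injectivity. The family $\CC$ is closed under intersections. A translate of $B_t$ is the preimage of a half-open arc with endpoints in $\chi(G(N))$, and so is its complement. Each of them is thus a union of at most two members of $\CC$. This is a first-order statement, and~\eqref{itm:C3} follows.

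Let $H$ be a type-definable subgroup with dfg, as witnessed by a type $p$. By Proposition~\ref{prop:Cauchy} the map $h\mapsto h+p$ is injective. Hence $H$ is bounded, and a bounded type-definable set is finite.

If $H$ is a finite subgroup, then $f$ vanishes on $H$, since ordered groups are torsion-free. So $f$ induces a nonzero homomorphism on $G/H$, which does not have fsg by Lemma~\ref{lem:ordered}.

Finally, suppose that $\HH$ is a pro-decomposition. Then $\bigcap\HH$ is finite, so by compactness some $H\in\HH$ is finite. Then $G/H$ does not have fsg, a contradiction.
\end{proof}

The structure $\RR$ is a standard example of Macpherson, Marker and Steinhorn~\cite{MMS}. The group $G$ is a quotient by a lattice, in the manner of Peterzil and Steinhorn~\cite{PS}. Over the reals, the same strip would be the group $\R\times\R/\Z$, with the line $y=\pi x$ as its dfg part. That line has no algebraic point other than the origin.

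\begin{proof}[Proof of Theorem~\ref{thm:A}]
The theory of $\RR$ is weakly o-minimal and distal by Fact~\ref{fact:distal}.

Let $\ell:\R_{\alg}^2\to\R$ be the additive map $\ell(x,y)=y-\pi x$. It is injective, because $\pi$ is transcendental. The condition $\ell(x,y)<0$ is definable in $\RR$. It says that $y/x<\pi$ when $x>0$, that $y/x>\pi$ when $x<0$, and that $y<0$ when $x=0$. By additivity, the relation $\ell(u)<\ell(u')$ is definable.

Put $e=(0,1)$, so that $\ell(e)=1$. Then $G=\{u : 0\leq\ell(u)<\ell(e)\}$ is definable, and so is its operation
\[
u\oplus u'=
\begin{cases}
u+u' & \text{if } \ell(u+u')<\ell(e),\\
u+u'-e & \text{otherwise.}
\end{cases}
\]
The set $G$ contains exactly one element of each coset of $\Z e$, so $(G,\oplus)$ is a group isomorphic to $\R_{\alg}^2/\Z e$.

The map $\chi(u)=\ell(u)+\Z$ satisfies condition~\eqref{itm:a} of Proposition~\ref{prop:circular}. The first coordinate is a definable homomorphism from $G$ onto $(\R_{\alg},+,<)$, which gives~\eqref{itm:b}. Both conditions persist in every expansion of $\RR$, so the proposition applies to all of them.
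\end{proof}

The counterexample can also be taken to be an algebraic group.

\begin{example}
The real field has a derivation $\partial$ making it a closed ordered differential field, and the theory of these fields is distal; see~\cite{FK}. Let $G$ be the circle group $\{(x,y) : x^2+y^2=1\}$ in $(\R,+,\cdot,<,\partial)$. The argument, divided by $2\pi$, satisfies~\eqref{itm:a}. For $z=x+iy$ on the circle we have $\partial z/z=i(x\,\partial y-y\,\partial x)$. Hence $f(x,y)=x\,\partial y-y\,\partial x$ is a definable homomorphism into $(\R,+,<)$, and it is nonzero because $\partial$ is. So the circle has no pro-decomposition in this structure.
\end{example}

\begin{remark}
The group in Theorem~\ref{thm:A} lies in the square of a dp-minimal structure, so it has dp-rank at most $2$. No smaller rank is possible. Let $G$ be a definably amenable group of dp-rank $1$ in an NIP theory, and let $p$ be as in Fact~\ref{fact:groups}(ii). By Simon's dichotomy~\cite{dpmin}, each translate of $p$ is definable or is finitely satisfiable in $M_0$. If one of them is definable, then $G$ has dfg. Otherwise $G$ has fsg.
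\end{remark}

\subsection{Characterizing definable amenability}

We split Theorem~\ref{thm:B} into three propositions. Propositions~\ref{prop:fsg} and~\ref{prop:dfg} give the two halves of the pro-decomposition, and Proposition~\ref{prop:converse} gives the converse.

For the first two we keep the notation of Section~\ref{sec:Haar}, and let $\VV$ be a monster model of $\Th(M^{\Sh})$. Let $\HH$ be the family of all normal subgroups $H$ of $G$ which are definable in $M^{\Sh}$ and satisfy $G^{00}(M)\subseteq H(M)$. This family contains $G$, is closed under finite intersections, and is small with respect to $\VV$.

\begin{proposition}\label{prop:fsg}
For every $H\in\HH$, the group $G/H$ has fsg in $M^{\Sh}$.
\end{proposition}
\begin{proof}
Put $C=G/H$. Let $\varepsilon>0$, and let $\Delta$ be a finite set of formulas $\varphi(x,y)$ in the language of $M^{\Sh}$, with $x$ ranging over $C$. Let $\SSS$ consist of the preimages in $G(M)$ of the sets $g\cdot\varphi(C(M),b)$, for $\varphi\in\Delta$, $g\in C(M)$ and $b$ from $M^{\Sh}$. These preimages are periodic. Take a tuple $\bar a$ as in Corollary~\ref{cor:VC}, and let $\bar c=\bar c_{\Delta,\varepsilon}$ be its image in $C(M)$. Since $\lambda$ is translation invariant, for every $\varphi\in\Delta$ the structure $M^{\Sh}$ satisfies
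\begin{equation}\label{eqn:invariant}
\forall g\in C\ \forall y\quad \big|\Av(\bar c;\,g\cdot\varphi(C,y))-\Av(\bar c;\,\varphi(C,y))\big|\leq 2\varepsilon.
\end{equation}
This is a first-order statement about $\bar c$, so it holds in $\VV$.

View the functions $\Av(\bar c_{\Delta,\varepsilon};-)$ as a net of measures on $C$ over $\VV$, with $\Delta$ increasing and $\varepsilon$ tending to $0$. Let $\nu$ be a cluster point for pointwise convergence. By~\eqref{eqn:invariant}, $\nu$ is invariant under $C(\VV)$. By construction, every set of positive measure has a point in $C(M)$.

Let $q$ be a global type containing all the sets of measure one. Every set in $q$ has positive measure, and by invariance so does every set in a translate of $q$. Hence all the translates of $q$ are finitely satisfiable in $M^{\Sh}$.
\end{proof}

The second half of the next proof follows the use of ``no small subgroups" in~\cite[Lemma 8.2]{HPP}. Its conclusion for Lie groups is in~\cite{Che}.

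\begin{proposition}\label{prop:dfg}
Suppose that $G$ is definably amenable. Then, in $M^{\Sh}$, the group $\bigcap\HH$ fixes a definable global type concentrating on it, and so has dfg. Furthermore $\bigcap_{H\in\HH}H(M)=G^{00}(M)$. If $K$ is a Lie group, then $\HH$ has a least element, whose points in $M$ are $G^{00}(M)$.
\end{proposition}
\begin{proof}
Let $p^*$ be given by Proposition~\ref{prop:limit}, and let $q$ be its heir over $\VV$. For $H\in\HH$, the complement of $H(M)$ misses $G^{00}(M)$, so $H\in p^*$. Thus $q$ concentrates on $\bigcap\HH$.

For each finite $\Delta$, the subgroup $\Stab_\Delta(q)$ is definable in $M^{\Sh}$, and it contains $G^{00}(M)$ by Proposition~\ref{prop:limit}\eqref{itm:L3}. The intersection of its conjugates is a definable normal subgroup. It still contains $G^{00}(M)$, which is normal in $G(M)$, so it belongs to $\HH$. It follows that $\bigcap\HH\subseteq\Stab_\Delta(q)$ in $\VV$ for every $\Delta$. Hence $\bigcap\HH$ fixes $q$.

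Now let $U$ be an open neighborhood of the identity in $K$. By compactness of $S_G(M_0)$, there is an $M_0$-definable set $X$ with $G^{00}\subseteq X$ and $\rho(X(M))\subseteq U$. Consider
\[
Y=\{g\in G(M) : X\in gp^*\}.
\]
This set is definable in $M^{\Sh}$ by Proposition~\ref{prop:limit}\eqref{itm:L1}, and periodic by~\eqref{itm:L3}. By~\eqref{itm:L2} it contains the identity. Also by~\eqref{itm:L2}, if $g\in Y$, then $X$ meets $gG^{00}(M)$, and so $\rho(g)\in U$. Therefore $\{g\in G(M) : gY=Y\}$ is a definable subgroup which contains $G^{00}(M)$ and is contained in $Y$. The intersection of its conjugates is some $H\in\HH$ with $\rho(H(M))\subseteq U$.

As $U$ was arbitrary, the groups $H(M)$ intersect in $G^{00}(M)$. If $K$ is a Lie group, we may choose $U$ containing no nontrivial subgroup. Then $H(M)=G^{00}(M)$, and $H$ is the least element of $\HH$.
\end{proof}

\begin{proposition}\label{prop:converse}
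In an NIP theory, every definable group with a pro-decomposition is definably amenable.
\end{proposition}
\begin{proof}
Let $\HH'$ be a pro-decomposition of a group $G$, and let $q$ witness that $\bigcap\HH'$ has dfg. Fix a finite set of formulas $\Delta$ and put $S=\Stab_\Delta(q)$. Boundedly many left cosets of $S$ cover $\bigcap\HH'$. By compactness, finitely many of them cover some $H\in\HH'$. So the fibers of the map $G/(H\cap S)\to G/H$ all have the same finite size $m$.

By Fact~\ref{fact:groups}(iii) there is an invariant measure $\nu$ on $G/H$. For a definable set $Y\subseteq G/(H\cap S)$, let $Y_j$ be the set of points of $G/H$ whose fiber contains exactly $j$ elements of $Y$. Then $\nu'(Y)=\sum_{j\leq m}(j/m)\,\nu(Y_j)$ is a $G$-invariant measure on $G/(H\cap S)$.

For $X\in\AAA_\Delta$, the set $\{g\in G : X\in gq\}$ is a definable union of left cosets of $S$. We regard it as a subset of $G/(H\cap S)$. This assignment is a $G$-equivariant homomorphism of Boolean algebras, so composing it with $\nu'$ gives an invariant finitely additive probability measure on $\AAA_\Delta$. Every definable subset of $G$ lies in $\AAA_\Delta$ for all large $\Delta$. A pointwise cluster point of these measures, as $\Delta$ increases, is an invariant measure on $G$.
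\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Propositions~\ref{prop:fsg} and~\ref{prop:dfg} give \eqref{itm:B1}$\Rightarrow$\eqref{itm:B2}, and also \eqref{itm:B1}$\Rightarrow$\eqref{itm:B3} when $K$ is a Lie group. The implication \eqref{itm:B3}$\Rightarrow$\eqref{itm:B2} is immediate. Suppose that~\eqref{itm:B2} holds. By Fact~\ref{fact:Shelah} and Proposition~\ref{prop:converse}, $G$ is definably amenable in $M^{\Sh}$. Restricting an invariant measure to the sets definable in $M$, and applying Fact~\ref{fact:groups}(iii), we obtain~\eqref{itm:B1}.
\end{proof}

\subsection{The need for infinitely many subgroups}

We turn to Theorem~\ref{thm:C}. Let $\LL_\infty=\{+,-,0,1,<\}$. For an odd prime $p$ let $\LL_p=\{+,-,0,1,\mid_p\}$, where $a\mid_p b$ means $v_p(a)\leq v_p(b)$ and $v_p(0)=\infty$. We let $w$ range over the odd primes and $\infty$, and write $\QQ_w$ for $\Q$ as an $\LL_w$-structure. The structure $\ZZ$ is $\Z[1/2]$ in the union of these languages. For the integers with valuations, and no order, see Alouf and d'Elb\'ee~\cite{AdE}.

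We will use the following form of approximation.
\begin{itemize}
\item[$(*)$] Let $S$ be a finite set of odd primes. For $p\in S$ let $U_p$ be a nonempty $p$-adically open subset of $\{x\in\Q : v_p(x)\geq 0\}$, and let $U_\infty\subseteq\Q$ be nonempty and open in the order topology. Then some element of $\Z[1/2]$ lies in all of these sets.
\end{itemize}
Indeed, by the Chinese remainder theorem $\bigcap_{p\in S}U_p$ contains a set $a+n\Z[1/2]$ with $a,n\in\Z$ and $n>0$, and this set is dense in $\R$.

The next lemma is well known. We include a proof by Weispfenning's method of test terms~\cite{Wei}.

\begin{lemma}\label{lem:local}
Each $\QQ_w$ has quantifier elimination and is distal.
\end{lemma}
\begin{proof}
The structure $\QQ_\infty$ is a divisible ordered abelian group with a constant. It has quantifier elimination and is o-minimal, so it is distal by Fact~\ref{fact:distal}.

Let $w=p$ and $v=v_p$, and let $\varphi(x,y)$ be quantifier-free with $|x|=1$. By a \emph{form} we mean an affine function of $y$ with rational coefficients. There are forms $t_1,\ldots,t_n$ with $n\geq 1$, a finite set of forms $\Sigma$, and an integer $k>0$ such that $\varphi$ is a Boolean combination of conditions
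\begin{equation}\label{eqn:atomic}
v(r)\leq v(r')+j, \qquad |j|<k,\quad r,r'\in\{x-t_1,\ldots,x-t_n\}\cup\Sigma.
\end{equation}
We may assume that $\Sigma$ contains $1$ and all the differences $t_i-t_l$. We claim that, for any value of $y$, if $\varphi(x,y)$ has a solution, then it has one among the finitely many forms
\[
t_i+ap^es, \qquad s\in\Sigma,\quad 0\leq a<p,\quad |e|\leq k.
\]
Substituting these forms and clearing denominators then eliminates $\exists x$.

Let $x$ be a solution. We may assume that it differs from every $t_i$. Choose $t$ among the $t_i$ so that $\gamma=v(x-t)$ is largest. Then $v(x-t_l)=\min\{\gamma,v(t-t_l)\}$ for all $l$. Choose a nonzero $s\in\Sigma$ so that $|\gamma-v(s)|$ is least.

If $|\gamma-v(s)|\leq k$, then there are $a$ and $e$ as above such that $x'=t+ap^es$ satisfies $v(x-x')>\gamma$. Then $v(x'-t_l)=v(x-t_l)$ for all $l$, and $x'$ is a solution.

Otherwise let $x'=t+p^{\pm k}s$, where the sign is that of $\gamma-v(s)$, and let $\gamma'=v(x'-t)$. For every $s'\in\Sigma$, the value $v(s')$ lies on the same side of $\gamma$ as of $\gamma'$, at distance at least $k$ from both. So, on replacing $x$ with $x'$, each valuation in~\eqref{eqn:atomic} either changes from $\gamma$ to $\gamma'$ or keeps a value $v(s')$ with $s'\in\Sigma$. No condition~\eqref{eqn:atomic} changes its truth value, and again $x'$ is a solution. This proves the claim.

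By quantifier elimination, every definable relation of $\QQ_p$ is the restriction of a relation definable in the valued field $\Q_p$. An ICT pattern witnessing that $\QQ_p$ is not dp-minimal would thus give one for $\Q_p$. Hence $\QQ_p$ is dp-minimal by Fact~\ref{fact:distal}(ii). In a nonconstant totally indiscernible sequence of elements, the differences of distinct terms all have the same valuation. This is impossible for $p+1$ distinct elements. Arguing coordinatewise, every infinite totally indiscernible sequence of tuples is constant, and Fact~\ref{fact:distal}(iii) applies.
\end{proof}

\begin{proposition}\label{prop:QE}
The structure $\ZZ$ has quantifier elimination and is distal.
\end{proposition}
\begin{proof}
Consider a formula $\exists x\bigwedge_{w\in S\cup\{\infty\}}\varphi_w(x,y)$, where $S$ is a finite set of odd primes and $\varphi_w$ is a quantifier-free $\LL_w$-formula. Let $t_1(y),\ldots,t_n(y)$ be the forms at which the terms with a nonzero coefficient of $x$ vanish.

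Write $t_i=s/m$, with $s$ a term and $m$ a positive integer. Then $t_i(y)$ lies in $\Z[1/2]$ exactly when $m\mid_p s(y)$ for the odd primes $p$ dividing $m$. So the statement that $t_i(y)$ is a solution in $\ZZ$ is quantifier-free.

For the remaining solutions, let $U_w$ be the set of $x\in\Q\setminus\{t_1(y),\ldots,t_n(y)\}$ which satisfy $\varphi_w(x,y)$, and also $v_w(x)\geq 0$ if $w\neq\infty$. Away from its zero, a term has locally constant sign and valuation. Hence $U_w$ is open in the topology given by $w$. By $(*)$, there is a solution in $\ZZ$ other than the $t_i(y)$ exactly when every $U_w$ is nonempty. By Lemma~\ref{lem:local} this is a quantifier-free condition on $y$. So $\ZZ$ has quantifier elimination.

Every atomic formula belongs to some $\LL_w$, and so is NIP. Hence $\ZZ$ is NIP. Every model of its theory embeds elementarily in an ultrapower $\ZZ^*$, which is a substructure of the corresponding ultrapower $\Q^*$. By quantifier elimination on both sides, a sequence in $\ZZ^*$ is indiscernible over a set $B\subseteq\ZZ^*$ if and only if it is indiscernible over $B$ in the $\LL_w$-structure $\Q^*$ for every $w$. Distality therefore follows from Lemma~\ref{lem:local}.
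\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Distality is Proposition~\ref{prop:QE}. Let $M\equiv\ZZ$, let $N$ be $M$ or $M^{\Sh}$, and let $G$ be the underlying group. For $g\neq 0$ write $B_{p,g}$ for the subgroup $\{x\in G : g\mid_p x\}$.

Let $H=\psi(G,c)$ be a nontrivial definable subgroup, with $c$ in a monster model of $\Th(N)$. Since $G$ is ordered, $H$ does not have fsg, by Lemma~\ref{lem:ordered}. By Fact~\ref{fact:Shelah} and Proposition~\ref{prop:QE}, the formula $\psi(x,z)$ is equivalent on $M$ to a quantifier-free formula $\varphi(x,z,b)$ of the language of $\ZZ$, with $b$ in some $M^*\succeq M$. Let $S$ be the finite set of primes $p$ such that $\mid_p$ occurs in $\varphi$, and fix an odd prime $l\notin S$. We claim that
\begin{equation}\label{eqn:dense}
H+B_{l,g}=G \qquad\text{for every } g\neq 0.
\end{equation}
That~\eqref{eqn:dense} holds for every nontrivial subgroup of the form $\psi(G,z)$ is a first-order statement. So, to prove the claim, we may take $c$ in $M$ and argue inside $M$.

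Give $M$ the group topology generated by the open intervals and by the cosets of the groups $B_{p,e}$, for $p\in S$ and $e\in M\setminus\{0\}$. Consider a term $mx+d$ of $\varphi(x,c,b)$, with $m\in\Z\setminus\{0\}$ and $d\in M^*$. Its sign is constant near $a\in M$, unless $|ma+d|$ is smaller than every positive element of $M$. For $p\in S$ its $p$-adic valuation is constant near $a$, unless $e\mid_p ma+d$ for every nonzero $e\in M$. Each of these exceptions occurs for at most one $a$, as one sees by subtracting. Hence the truth value of $\varphi(x,c,b)$ is locally constant outside a finite set.

The group $H(M)$ is infinite, so it has an interior point, and it therefore contains a basic neighborhood $W$ of $0$. By $(*)$, in $\ZZ$ every such neighborhood meets every coset of every $B_{l,g}$. This is first order, so it holds in $M$. Thus $W+B_{l,g}(M)=M$, and~\eqref{eqn:dense} follows.

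We return to the monster model. Let $q$ be any definable global type on $H$. The set of $g\neq 0$ such that $q$ contains a coset of $B_{l,g}$ is definable. It contains $l^n$ for every $n$, because $B_{l,l^n}$ has finite index $l^n$. By saturation it contains some $g$ with $l^n\mid_l g$ for all $n$. Then $B_{l,g}$ has infinite, and hence unbounded, index in $G$. By~\eqref{eqn:dense}, each of its cosets belongs to $h+q$ for some $h\in H$. So the orbit of $q$ under $H$ is unbounded, and $H$ does not have dfg.
\end{proof}

\begin{remark}
We do not know whether definably amenable groups always have a decomposition in distal theories with definable Skolem functions. This class includes the two cases treated in~\cite{CP} and~\cite{PYZ}. By Theorem~\ref{thm:A}, a positive answer would imply that $\RR$ has no distal expansion with definable Skolem functions.
\end{remark}

\end{document}
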